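\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cl}{\mathcal L}\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}\newcommand{\ca}{\mathcal A}
\newcommand{\co}{\mathcal O}\newcommand{\siegel}{\mathfrak h_g}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theor}{Theorem}\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.} }{\hfill$\Box$\par\medskip}
\begin{document}
\begin{center}
{\Large Theta line bundles and the Hodge bundle\\[2pt]
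on abelian fibrations with singular fibers.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
Abstract: {\em We extend the relation between the determinant of a theta
bundle and the Hodge class to abelian fibrations with arbitrary singular
fibers, for all polarization types and in all characteristics. A boundary
divisor appears, and the torsion factors stay those of the smooth case. In
characteristic zero and dimension at least three we also give a formula which
needs no zero section, no symmetry and no torsion factor.}

\section{Introduction.}
Let $f:X\to B$ be an abelian scheme of relative dimension $g$ and $\lambda$
the determinant of its Hodge bundle. Let $\cl$ be a relatively ample,
symmetric, rigidified line bundle, and $d$ the rank of $f_*\cl$. The relation
\begin{equation}\label{key}
k\det f_*\cl=-\frac{kd}{2}\,\lambda
\end{equation}
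was proved for $k=8d^3$ by Faltings and Chai \cite[I.5.1]{FC}. For complex
families of type $D=(d_1,\ldots,d_g)$, Kouvidakis \cite{K} lowered the factor
to $k=8$, or to $k=24$ when $3\mid d_g$ and $3\nmid d_{g-1}$. For totally
symmetric $\cl$ and $g\ge3$ he obtained $k=1$, resp.\ $k=3$. After work of
Polishchuk \cite{P}, Maillot and R\"ossler \cite{MR} showed that $k=24$ is
valid in all characteristics and is the best uniform factor; see also \cite{T}.

If the fibers degenerate then (\ref{key}) fails, even modulo torsion.
Moret-Bailly \cite[Ch.~VIII]{MB1}, \cite{MB2} studied it modulo torsion for
semistable group schemes on which $K(\cl^2)$ is finite over the base. For
principal polarizations and semi-abelian reduction, the correction is given by
the tropical Riemann theta function. This is due to de Jong and Shokrieh
\cite{JS} and, with the factor $8$ over a toroidal compactification, to
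Botero, Burgos Gil, Holmes and de Jong \cite{BBHJ}. The latter paper is the
closest predecessor of Theorem \ref{A}.

Here we allow every type, every kind of reduction and every normal model. From
now on $B$ is a normal integral noetherian scheme with function field $K$, and
$f:X\to B$ is flat, surjective and of finite type, with $X$ normal and
integral. We do not require $f$ to be proper. The generic fiber is an abelian
variety $A$ of dimension $g$. We take a line bundle $\cl$ on $X$ whose
restriction $L$ to $A$ is ample, symmetric and trivialized at the origin, and
we put $d=h^0(A,L)$. The Hodge class $\lambda$ is defined by the N\'eron
models of $A$ at the prime divisors $v$ of $B$. All formulas are equalities of
Weil divisor classes.

In Section 1 we attach to $(A,L)$ and $v$ the following data:
\begin{enumerate}
\item the skeleton $\Sigma_v$, which is a flat torus divided by a finite group;
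\item points $m_1,\ldots,m_d\in\Sigma_v$, at which the theta functions
concentrate, and exponents $a_1,\ldots,a_d\in[0,1)$, which for tame reduction
are read off from the eigenvalues of inertia;
\item Chai's base change conductor $c_v\ge0$, and a wild term $w_v\ge0$ which
vanishes for tame reduction, hence always in residue characteristic zero.
\end{enumerate}
A component $Z$ of the fiber $X_v$ gives a point $x_Z\in\Sigma_v$, and a number
$b_Z$ which compares $\cl$ along $Z$ with the canonical metric of $L$. We set
\begin{equation}\label{delta}
\mu_i=\min_Z\Big(b_Z+\tfrac12\dist(x_Z,m_i)^2\Big),\qquad
\delta_v=\frac d2\,c_v-w_v+\sum_{i=1}^d\big(\lfloor a_i+\mu_i\rfloor-a_i\big).
\end{equation}
We call $X_v$ {\em skeletal} if the valuations of its components lie on the
skeleton. Examples are semistable N\'eron models, Mumford's models, stable
semiabelic varieties and their Galois quotients. Over a complex curve all
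minimal dlt models are skeletal, whatever the monodromy. For other fibers there
is one more term, an integer $\epsilon_v\ge0$ defined in Section \ref{local}.
Put
\[ \partial(\cl)=\sum_v(\delta_v+\epsilon_v)\,v. \]

\begin{theor}\label{A}
The divisor $24\,\partial(\cl)$ has integer coefficients and
\[ 24\det f_*\cl=-12d\,\lambda+24\,\partial(\cl). \]
If $3\nmid d$, or if $3$ is invertible on $B$ and $3\mid d_{g-1}$, then
$8\,\partial(\cl)$ has integer coefficients and
\[ 8\det f_*\cl=-4d\,\lambda+8\,\partial(\cl). \]
If $X_v$ is skeletal then $\epsilon_v=0$. If in addition $X_v$ is
geometrically reduced and $A$ has semi-abelian reduction at $v$, then
$\delta_v=\mu_1+\cdots+\mu_d$.
\end{theor}

\noindent
(The $3$-primary part of the type is defined whenever $3$ is invertible.) For
$g\ge2$ the proof shows more generally that singular fibers never increase the
torsion factor, see Corollary \ref{transfer}. For N\'eron models
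$\partial(\cl)$ is effective, and we determine exactly when it vanishes, see
Corollary \ref{neron}. Recall that $L$ is totally symmetric if over $\bar K$ it
is the square of a symmetric line bundle.

\begin{theor}\label{B}
Assume that $K$ has characteristic zero, that $g\ge3$ and that $L$ is totally
symmetric. Let $k=3$ if $3\mid d_g$ and $3\nmid d_{g-1}$, and let $k=1$
otherwise. Then $k\,\partial(\cl)$ has integer coefficients and
\[ k\det f_*\cl=-\frac{kd}2\,\lambda+k\,\partial(\cl). \]
\end{theor}

\noindent
Kouvidakis also computed $\det f_*\Theta^{\otimes n}$ on the universal
Jacobian of degree $g-1$. His formula is a case of the next theorem, in which
the zero section and the symmetry are dropped as well.

\begin{theor}\label{C}
Assume that $K$ has characteristic zero and that $g\ge3$. Let the generic
fiber of $f$ be any torsor under $A$, and let $\cl$ be any line bundle which is
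ample on it. Then for all $n\ge1$ the divisor
$\partial(\cl^n)-n^{g+1}\partial(\cl)$ has integer coefficients and
\[ \det f_*\cl^n=n^{g+1}\det f_*\cl+\frac d2\,n^g(n-1)\,\lambda
+\partial(\cl^n)-n^{g+1}\partial(\cl). \]
For $g=2$ the same holds after multiplication by $2$.
\end{theor}

\noindent
The residue characteristics in Theorems \ref{B} and \ref{C} are arbitrary. Two
terms of $\partial(\cl)$ are not always given in closed form. For non-skeletal
fibers, $\epsilon_v$ is defined as a length, and Remark \ref{jump} shows that
it is not a function of the above data and the monodromy. For wild reduction,
we identify $2w_v$ with a Swan conductor in some cases (Lemma \ref{wild}), but
we have no such expression in general.

The main step is Proposition \ref{normone}: the trivialization furnished by the
smooth case has norm one at every valuation. We show that the logarithm of its
norm is unchanged by certain isogenies and is bounded in terms of the size of
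the skeleton, and then we use these isogenies to shrink the skeleton. At the
end we apply Theorem \ref{C} to the compactified Jacobian.

\section{Abelian varieties and theta functions over a valued field.}
In this section $K_v$ is a complete discretely valued field with uniformizer
$t$ and $v(t)=1$. We extend $v$ to the completion $\Omega$ of an algebraic
closure. By a {\em pair} we mean an abelian scheme together with a relatively
ample symmetric line bundle, trivialized along the zero section.

\subsection{Norms - The canonical metric.}\label{norms}
We write non-archimedean norms additively, as functions $\ord$ with
$\ord(cs)=v(c)+\ord(s)$. A basis $s_1,\ldots,s_d$ is orthogonal if
$\ord(\sum c_is_i)=\min_i\ord(c_is_i)$. Every norm over a complete discretely
valued field has an orthogonal basis, and so will all our norms over $\Omega$.
The determinant is normed by $\ord(s_1\wedge\cdots\wedge s_d)=\sum\ord(s_i)$
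for any orthogonal basis. For an arbitrary basis one has $\ge$. Hence
$\ord\le\ord'+C$ implies $\ord\le\ord'+dC$ on the determinant.

Let $(A,L)$ be a pair over a finite extension of $K_v$. The canonical metric of
$L$ is the unique continuous metric, over the Berkovich space $A^{\rm an}$, for
which $[2]^*L\cong L^4$ is an isometry. It is compatible with tensor products,
homomorphisms and extension of scalars. In particular, if $nx=0$ we have an
isometry
\begin{equation}\label{transl}
T_x^*L^{n^2}\cong T_x^*[n]^*L=[n]^*L\cong L^{n^2}.
\end{equation}
We write $\ord_z(s)$ for the order of a section $s$ at $z\in A^{\rm an}$, and
we give $V=H^0(A,L)$ the norm $\ord(s)=\min_z\ord_z(s)$. The line
$\omega_A=\det{\rm Lie}(A)^\vee$ is normed by the semi-abelian model of $A$
over a finite extension. Forming determinants over $\Omega$, we get a norm on
\[ \Delta(L)=(\det V)^{2}\otimes\omega_A^{d}. \]
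For a pair with good reduction these are the norms defined by the good model.

\subsection{Uniformization - The skeleton.}\label{unif}
Choose a finite Galois extension $F$ of the ground field over which $A$ has
split semi-abelian reduction. We use the following facts, see \cite{BL},
\cite[\S6.5]{Be}, \cite[\S4]{Gu}, \cite{FRSS} and, for the last one,
\cite{Gr}.
\begin{enumerate}
\item There is a uniformization $p:G^{\rm an}\to A_F^{\rm an}$, where $G$ is an
extension of an abelian variety $C$ with good reduction by a split torus $T$.
Let $Y=\ker p$, let $M$ be the character group of $T$ and let
$N={\rm Hom}(M,\R)$. The map $\val:G^{\rm an}\to N$ embeds $Y$ as a lattice and
induces $\val:A_F^{\rm an}\to\Sigma'=N/Y$. Both maps have a canonical section
$x\mapsto\xi_x$, whose image is the skeleton. The skeleton is compatible with
translations and with extension of the valued field. The point $\xi_0$ is the
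valuation of the special fiber of the semi-abelian model.
\item The bundle $p^*L$ is the pull back of an ample rigidified bundle $L_C$ on
$C$. So $T$ acts on it, and this action is unique up to a character. A section
of $p^*L$ has a unique expansion $s=\sum_{u\in M}s_u$ in eigenvectors. The
eigenspace of weight $u$ is $H^0(C,L_C\otimes P_u)$ with
$P_u\in{\rm Pic}^0(C)$, and the good model of $C$ defines a norm $\ord_C$ on
it. The canonical metric differs from the pull back of the model metric of
$L_C$ by $\frac12|x|^2+\langle\kappa,x\rangle$, where $x=\val(z)$, for a scalar
product on $N$ and a linear form $\kappa$. Thus
\begin{equation}\label{fourier}
\ord_z(s)\ge\ord_{\xi_x}(s)=\min_u\Big(\ord_C(s_u)+\langle u+\kappa,x\rangle
+\tfrac12|x|^2\Big).
\end{equation}
\item On $Y$ the scalar product is the monodromy pairing of the polarization.
It is additive in $L$, and an isogeny $\alpha$ induces a locally isometric
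surjection from the torus of $\alpha^*L$ to that of $L$. If $v(n)=0$ and
$(n,d)=1$, then $\val:A[n]\to\Sigma'[n]$ is onto, and its kernel is the
orthogonal of the isotropic subgroup $T[n]$ for the Weil pairing.
\end{enumerate}

\subsection{Theta functions on the skeleton.}
The next two lemmas restate the classical Fourier expansion in metric terms.
Bases as in Lemma \ref{basis} are now called valuatively independent,
cf.\ \cite{BlL}. By means of the scalar product we regard $M$ and $\kappa$ as
lying in $N$. Let $P\subset\Sigma'$ be the image of $-\kappa-M$.

\begin{lem}\label{decomp}
There is an orthogonal decomposition $V_F=\bigoplus_{m\in P}V_m$ with
$\dim V_m=d/|P|$, such that for $s=\sum s_m$, $z\in A_F^{\rm an}$ and
$x=\val(z)$ we have
\[ \ord_z(s)\ge\ord_{\xi_x}(s)=\min_m\Big(\ord(s_m)+\tfrac12\dist(x,m)^2\Big). \]
An orthogonal basis of $V_F$ remains orthogonal over $\Omega$.
\end{lem}

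\begin{pf}
An eigenvector $s_u$ has order $\nu(s_u)+\frac12|x+u+\kappa|^2$ at $\xi_x$,
where $\nu(s_u)=\ord_C(s_u)-\frac12|u+\kappa|^2$. Translation by $y\in Y$ is an
isometry of $p^*L$ and takes eigenvectors to eigenvectors. Comparing orders,
we see that it takes weight $u$ to weight $u+y$ and preserves $\nu$. The
invariant sections with weights in $u+Y$ are therefore the sums
$\sum_yT_y^*s_u$, and all these sums converge. They form the space $V_m$ for
$m=-u-\kappa$. Its dimension $h^0(L_C\otimes P_u)$ does not depend on $u$.

Taking the minimum over $y$ in (\ref{fourier}) gives the formula, with
$\nu(s_u)$ in place of $\ord(s_m)$. Taking the minimum over $x$ shows that
these two numbers are equal and that the sum is orthogonal. The same
computation applies over $\Omega$, and $\ord_C$ is the norm of a lattice. This
gives the last assertion.
\end{pf}

Now let $(A,L)$ be defined over $K_v$. The group $\Gal(F/K_v)$ acts on
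$\Sigma'$ by isometries. It permutes the $V_m$, because the action of $T$ is
unique up to a character. The two actions are compatible, because a nonzero
element of $V_m$ has its least order on the skeleton at $m$ only. The skeleton
of $A$ is $\Sigma_v=\Sigma'/\Gal(F/K_v)\subset A^{\rm an}$, with the quotient
distance and the retraction $\val:A^{\rm an}\to\Sigma_v$.

\begin{lem}\label{basis}
There are a basis $s_1,\ldots,s_d$ of $V$, points $m_i\in\Sigma_v$ and numbers
$a_i=\ord(s_i)\in[0,1)$ such that for all $y_i\in K_v$ and $z\in A^{\rm an}$
\[ \ord_z\Big(\sum y_is_i\Big)\ge
\min_i\Big(v(y_i)+a_i+\tfrac12\dist(\val z,m_i)^2\Big), \]
with equality if $z\in\Sigma_v$.
\end{lem}

\begin{pf}
For a Galois orbit $O\subset P$, the space $\bigoplus_{m\in O}V_m$ descends to
a subspace $V_O$ of $V$. The components of $s\in V_O$ are conjugate, so they
all have order $\ord(s)$. Choose an orthogonal basis of each $V_O$, scale it by
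powers of $t$, and attach the point $O\in\Sigma_v$ to its members. Then apply
Lemma \ref{decomp}.
\end{pf}

The $a_i$ attached to $O$ are the jumps of the norm on $V_O$. So the family
$(m_i,a_i)$ depends, up to order, only on $(A,L)$.

\subsection{Ramification.}
Let $\eta_v\in\omega_A$ be a N\'eron differential. We define
\[ c_v=-\ord(\eta_v),\qquad
w_v=\ord(s_1\wedge\cdots\wedge s_d)-\sum a_i\ \ge 0, \]
where the determinant is formed over $F$, or equivalently over $\Omega$. The
first number is the base change conductor of \cite{Ch}. It is non-negative, and
it vanishes exactly when $A$ has semi-abelian reduction.

\begin{lem}\label{wild}
{\rm a)} If $F/K_v$ can be chosen tamely ramified, then $w_v=0$.

{\rm b)} Assume that the residue field is perfect and that $|P|=d$, as happens
when $d=1$ or $C=0$. Then $2w_v$ is the Swan conductor of the permutation
representation on $P$.
\end{lem}

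\begin{pf}
a) By tameness there is $y\in\co_F$ with $\Tr(y)=1$. Let $s=\sum y_is_i$ with
$y_i\in F$ and $y_j\ne0$. The coefficient of $s_j$ in $\Tr(ys/y_j)\in V$ is
$1$. The $s_i$ are orthogonal over $K_v$ and the norm is Galois invariant, so
\[ \ord(s_j)\ge\ord\Tr(ys/y_j)\ge\ord(s)-v(y_j). \]
Thus the $s_i$ are orthogonal over $F$.

b) Let $m\in O$, and let $K_m$ be the fixed field of its stabilizer, with
ramification index $e$ and residue degree $r$. Choose a generator $s$ of $V_m$
defined over $K_m$. Then $y\mapsto\Tr_{K_m/K_v}(ys)$ identifies $K_m$ with
$V_O$ and shifts orders by a constant. The ring $\co_{K_m}$ has an orthogonal
basis $(y_j)$ in which each of the orders $0,1/e,\ldots,(e-1)/e$ occurs $r$
times. The contribution of $O$ to $2w_v$ is therefore
\[ 2v\big(\det(\gamma y_j)\big)-2\sum v(y_j)=v({\rm disc}\,K_m/K_v)-r(e-1), \]
where $\gamma$ runs over the embeddings of $K_m$ in $F$. This is the Swan
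conductor of the permutation representation on $O$.
\end{pf}

\begin{rem}{\rm
Suppose that the residue field is algebraically closed and that
$F=K_v(t^{1/e})$ is tame. Write $a_i+\frac12\dist(0,m_i)^2=j_i/e$. The sections
of $L$ on the semi-abelian model over $\co_F$ form the unit ball of
$\ord_{\xi_0}$. By the proof of a), applied to this norm, the $t^{-j_i/e}s_i$
are a basis of this lattice. Hence $t^{1/e}\mapsto\zeta t^{1/e}$ acts on its
reduction with eigenvalues $\zeta^{-j_i}$. This determines the $a_i$, orbit by
orbit.}
\end{rem}

\subsection{The norm of the canonical trivialization.}
Let $\cm_{g,d}$ be the moduli stack over $\Z$ of pairs of dimension $g$ with
$h^0=d$, with its reduced structure. For a pair over a base which is
quasi-projective over a noetherian ring, the following is known.
\begin{enumerate}
\item $\Delta(L)^{12}$ is trivial, and $\Delta(L)^4$ is trivial if $3\nmid d$
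\cite[Theorem 1.2, Corollary 1.3]{MR}.
\item If $3$ is invertible and $3\mid d_{g-1}$, the $3$-primary part of
$\Delta(L)$ is trivial \cite[Theorem 0.2]{P}. So $\Delta(L)^4$ is trivial in
this case too.
\end{enumerate}
The stack $\cm_{g,d}$ is the quotient of a reduced quasi-projective scheme by a
group ${\rm PGL}_r$. Over a field, invertible functions on ${\rm PGL}_r$ are
constant, so any such trivialization descends to the stack (see \cite{P},
\cite{T}). For each $g$ and $d$ we fix a trivialization $\sigma$ of
$\Delta^{12}$ on $\cm_{g,d}$.

\begin{prop}\label{normone}
If $g\ge2$, then $\ord\sigma(A,L)=0$ for every pair $(A,L)$ over a finite
extension of $K_v$.
\end{prop}

\noindent
We need three lemmas. In them $g\ge2$, and $\ell$ is an odd prime with
$\ell\nmid d$ and $v(\ell)=0$.

\begin{lem}\label{units}
Let $\cn$ be finite \'etale over $\cm_{g,d}[1/m]$ and let $u$ be an invertible
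function on $\cn$. If $v(m)=0$, then $v(u)=0$ at every $\Omega$-point of $\cn$.
\end{lem}

\begin{pf}
The components of $\cn(\C)$ are quotients of the Siegel space $\siegel$ by
arithmetic groups. By Koecher's principle $u$ is constant on each of them. Each
contains a CM point, which has potentially good reduction everywhere and so
extends to a point with values in $\bar\Z[1/m]$. Hence there is a monic
polynomial $q$ over $\Z[1/m]$ such that $q(u)=0$ in characteristic zero.

Every polarized abelian variety lifts to characteristic zero, by the theorem of
Mumford and Norman--Oort \cite{NO}. The symmetric line bundles inducing a given
polarization form a torsor under $A^\vee[2]$, which is finite and flat. So the
points of characteristic zero are dense in the reduced stack $\cn$, and
$q(u)=0$ everywhere. This gives $v(u)\ge0$. The same applies to $u^{-1}$.
\end{pf}

The comparison of determinants under isogenies goes back to
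\cite[VIII.1]{MB1} and \cite{P}. We need a metric version of it.

\begin{lem}\label{isog}
If $\alpha:A_1\to A$ is an isogeny whose degree is a power of $\ell$, then
\[ \ord\sigma(A_1,\alpha^*L)=\deg\alpha\cdot\ord\sigma(A,L). \]
\end{lem}

\begin{pf}
Let $e=\deg\alpha$. Since $\ell\nmid d$, we have $\ker\alpha^\vee=\phi_L(H)$
for a subgroup $H\subset A[e]$ of order $e$. Let $\cn$ be the stack over
$\Z[1/\ell]$ of pairs with a basis of the $e$-torsion. The subgroup $H$ and the
isogeny $\alpha$ exist universally over $\cn$. For $x\in H$ there is a unique
isomorphism $\alpha^*T_x^*L\cong\alpha^*L\otimes x^*L$ which is the identity
along the zero section. The maps $s\mapsto\alpha^*T_x^*s$ give an isomorphism
of vector bundles on $\cn$
\[ \bigoplus_{x\in H}H^0(A,L)\otimes(x^*L)^{-1}\cong H^0(A_1,\alpha^*L), \]
which is the decomposition into eigenspaces for $\ker\alpha$.

At our point this isomorphism is an isometry. Indeed, by (\ref{transl}) the
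isomorphism $\alpha^*T_x^*L\cong\alpha^*L\otimes x^*L$ has constant norm, and
the norm is one at the origin. The eigenspaces are orthogonal, since
$\ker\alpha$ acts by isometries and $v(e)=0$.

The map $\alpha^*:\omega_A\to\omega_{A_1}$ is also an isometry, because
$\alpha$ is \'etale on the semi-abelian models. So is the trivialization
$(x^*L)^{e^2}\cong x^*[e]^*L\cong\co$. We obtain an isomorphism
$\Delta(\alpha^*L)^{e^2}\cong\Delta(L)^{e^3}$ over $\cn$, isometric at our
point. It takes $\sigma(\alpha^*L)^{e^2}$ to $u\,\sigma(L)^{e^3}$ with $u$
invertible on $\cn$, and Lemma \ref{units} applies.
\end{pf}

The next lemma uses Tate's limit argument in a family, as in \cite{CS}.

\begin{lem}\label{growth}
There is a constant $C_0$ such that
$|\ord\sigma(A,L)|\le C_0\diam(\Sigma')^2$ for all points of $\cm_{g,d}$ over
finite extensions of $K_v$.
\end{lem}

\begin{pf}
{\bf A parameter space.} Zarhin's trick \cite[IX.1]{MB1} gives a principal
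polarization on $A^\natural=A^4\times(A^\vee)^4$ whose pull back under an
isogeny $A^8\to A^\natural$ is the product polarization. It defines a morphism
$\cm_{g,d}\to\ca_{8g}$ to the stack of principally polarized abelian
varieties. This morphism is proper, since a factor of an abelian variety with
good reduction has good reduction.

Let $\bar\ca_{8g}$ be a smooth proper toroidal compactification over $\Z$, with
its semi-abelian scheme \cite[IV.5.7]{FC}. Choose an \'etale surjection
${\rm Spec}\,R\to\bar\ca_{8g}[1/\ell]$ on which the boundary has an equation
$\beta\in R$. By Chow's lemma for stacks, there is a projective
$R[1/\beta]$-scheme $W$ which maps onto
$\cm_{g,d}\times_{\ca_{8g}}{\rm Spec}\,R[1/\beta]$. It carries a pair
$(\pi:\mathcal X\to W,L)$.

The torsion points of $\ell$-power order are dense in each fiber, and $W$ is
noetherian. So for some $j$, no nonzero section of $L$ on a geometric fiber
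vanishes at all the $\ell^j$-torsion points. Replacing $W$ by a finite \'etale
cover, we assume that these points are sections of $\pi$.

Call an $\Omega$-point of an $R[1/\beta]$-scheme {\em bounded} if $v\ge0$ on
the image of $R$. Since $\bar\ca_{8g}$ is proper, every pair in the statement
is, after a finite extension, the fiber of $\pi$ at a bounded point of $W$.

{\bf The order of $\beta$.} Let $Q$ be the monodromy pairing of $A^\natural$,
regarded as a semidefinite form on $\Z^{8g}$. It lies in a cone of the fan, so
$Q=\sum r_iQ_i$, where $r_i\ge0$ and the $Q_i$ are the primitive integral
generators of the cone. The toroidal charts \cite[IV.5.7]{FC} give
$v(\beta)=\sum r_i$. Put
\[ \varrho(Q)=\max_{x\in\R^{8g}}\ \min_{y\in\Z^{8g}}Q(x-y,x-y). \]
This function is monotone and homogeneous in $Q$. We have
$\varrho(Q_i)\ge1/4$, as one sees by taking for $x$ half of a vector of least
positive length. By fact 3 of Section \ref{unif},
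$\varrho(Q)\le8\diam(\Sigma')^2$. Hence $r_i\le32\diam(\Sigma')^2$. The number
of $Q_i$ is bounded, so it is enough to prove that $\ord\sigma=O(v(\beta))$ at
the bounded points of $W$.

{\bf Moderate norms.} Let $\mathcal E$ be a vector bundle on a projective
$R[1/\beta]$-scheme $S$. It extends to a vector bundle on some proper model of
$S$ over $R$, obtained as a closure in the product of a projective space and a
Grassmannian. Such an extension defines norms on the fibers of $\mathcal E$ at
the bounded points. Any two models are dominated by a third, and a homomorphism
of bundles on $S$ extends after multiplication by a power of $\beta$. So a
homomorphism lowers orders by at most $O(v(\beta))$, and two model norms differ
by $O(v(\beta))$.

Call a family of norms {\em moderate} if it differs from a model norm by
$O(v(\beta))$. This property is preserved by pull backs, tensor products, duals
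and determinants. It is also preserved by restriction to a subbundle, since on
a suitable model the subbundle extends to a subbundle. We check it for our
norms.

(i) For a model metric of $L$ on $\mathcal X$, the isomorphism
$[2]^*L\cong L^4$ changes orders by at most $C_1v(\beta)$ for some $C_1$. By
Tate's telescoping sum, the canonical metric differs from the model metric by
at most $C_1v(\beta)/3$. So it is moderate.

(ii) Let $\ord'$ be a model norm on $\pi_*L$. The map $\pi^*\pi_*L\to L$ and
(i) give $\ord\ge\ord'-O(v(\beta))$. Evaluation at the $\ell^j$-torsion
sections makes $\pi_*L$ a subbundle of $\bigoplus_xx^*L$. Therefore
\[ \ord(s)\le\min_x\ord_x(s)\le\ord'(s)+O(v(\beta)). \]

(iii) The norm on ${\rm Lie}(A^\natural)$ comes from the semi-abelian scheme
over $R$, so it is a model norm. Its restriction to the direct factor
${\rm Lie}(A)$ is the norm given by the semi-abelian model of $A$. So the norm
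on $\omega_A$ is moderate.

Thus the norm on $\Delta^{12}$ is moderate. As $\sigma:\co_W\to\Delta^{12}$ is
an isomorphism, we get $\ord\sigma=O(v(\beta))$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{normone}]
We pass freely to finite extensions. The $\Z/\ell^2$-module $A[\ell^2]$ is free
and symplectic. By fact 3 of Section \ref{unif}, the kernel of
$A[\ell^2]\to\Sigma'[\ell^2]$ contains a Lagrangian direct summand. Let $H$ be
a Lagrangian complement of this summand. Then $H$ has order $\ell^{2g}$ and
maps onto $\Sigma'[\ell^2]$.

The bundle $L^{\ell^2}$ descends along $\alpha:A\to A_1=A/H$ to a bundle $L_1$
with $h^0(L_1)=d$. Since $\ker\alpha^\vee$ has odd order, we can twist $L_1$ by
one of its elements so that it becomes symmetric. Now
$\alpha^*L_1\cong[\ell]^*L$ and $\deg\alpha=\deg[\ell]$. By Lemma \ref{isog},
\[ \ord\sigma(A_1,L_1)=\ord\sigma(A,L). \]
Replacing $L$ by $L^{\ell^2}$ multiplies distances on $\Sigma'$ by $\ell$. The
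torus $\Sigma_1'$ of $(A_1,L_1)$ is a locally isometric quotient of the result,
by a subgroup containing all the $\ell^2$-torsion. Hence
$\diam\Sigma'_1\le\ell^{-1}\diam\Sigma'$. We repeat the construction $j$ times
and apply Lemma \ref{growth}. This gives
$|\ord\sigma(A,L)|\le C_0\ell^{-2j}\diam(\Sigma')^2$ for all $j$.
\end{pf}

\begin{cor}\label{transfer}
Let $g\ge2$ and let $\cn$ be open and closed in $\cm_{g,d}[1/m]$. Let $k\ge1$,
with $kd$ even, be such that {\rm(\ref{key})} holds for all families in $\cn$
over quasi-projective $\Z$-schemes. Then for every field $K$ and every
$(A,L)\in\cn(K)$, the $K$-line $(\det V)^k\otimes\omega_A^{kd/2}$ has a
generator whose order is zero at all discrete valuations $v$ of $K$ with
$v(m)=0$. For $g=1$ the conclusion holds with $m=1$ and $k=24$, and with $k=8$
if $3\nmid d$.
\end{cor}

\begin{pf}
As above, the hypothesis gives a trivialization $\sigma_k$ of this line over
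$\cn$. The ratio $\sigma_k^{24}/\sigma^k$ is an invertible function, so
$\ord\sigma_k=0$ by Lemma \ref{units} and Proposition \ref{normone}.

If $g=1$, take an elliptic curve $E$ over $K$ with $j=0$, and let
$L_E=\co(0)$. Then $\sigma_k(E,L_E)$ has order zero, because $E$ has
potentially good reduction. The K\"unneth isomorphism
$\Delta(L\boxtimes L_E)\cong\Delta(L)\otimes\Delta(L_E)^d$ is an isometry. So
we can take $\sigma_k(A\times E,L\boxtimes L_E)\,\sigma_k(E,L_E)^{-d}$.
\end{pf}

\section{Abelian fibrations with singular fibers.}
We return to $f:X\to B$ and $\cl$ as in the introduction. For a prime divisor
$v$ we apply Section 1 over the completion $K_v$.

\subsection{The local terms.}\label{local}
The valuation of a component $Z$ of $X_v$, divided by the multiplicity of $Z$,
defines a point $\xi_Z\in A_{K_v}^{\rm an}$. We put
\[ x_Z=\val(\xi_Z),\qquad b_Z=-\ord_{\xi_Z}(l), \]
where $l$ generates $\cl$ at the generic point of $Z$. This completes the
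definition (\ref{delta}). The fiber is skeletal if $\xi_Z\in\Sigma_v$ for all
$Z$.

\begin{lem}\label{skeletal}
Suppose that $A$ has a semi-abelian model $\mathcal G$ over $\co_{B,v}$, and
that the action of $A$ on the generic fiber extends to an action of
$\mathcal G$ on $X\times_B{\rm Spec}\,\co_{B,v}$. Then $X_v$ is skeletal.
\end{lem}

\begin{pf}
Let $\co'$ be the completed local ring of $X$ along $Z$, and $z\in X(\co')$ the
tautological point. The orbit map $\mathcal G_{\co'}\to X$ of $z$ sends the
origin of the special fiber to the generic point of $Z$. That special fiber is
irreducible, so its generic point has the same image. Hence $\xi_Z$ is the
image of the translate of $\xi_0$ by $z$, which lies on the skeleton.
\end{pf}

This covers the semistable examples in the introduction. Their Galois quotients
are skeletal because the skeleton is compatible with field extensions. For
minimal dlt models over a complex curve, see \cite[Theorem 3.3.3]{NX} and
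\cite[Proposition 4.3.2]{HN}: the skeleton of such a model is the essential
skeleton, and this is $\Sigma_v$.

The residue field of $\xi_Z$ has transcendence degree $g$. So $\xi_Z$ lies over
the generic point of $A_{K_v}$, and $\ord_{\xi_Z}$ is a norm on
$V=H^0(A_{K_v},L)$. Since $X$ is normal, the completed stalk of $f_*\cl$ at $v$
is the lattice
\[ \Lambda_v=\{s\in V:\ \ord_{\xi_Z}(s)+b_Z\ge0\ \mbox{ for all }Z\}. \]
Over a dense open set $(X,\cl)$ is a pair, so these lattices define a divisor
class $\det f_*\cl$. Let $\theta_v$ be a generator of $\det\Lambda_v$. By Lemma
\ref{basis}, $\Lambda_v$ contains the lattice $\Lambda^0_v$ with basis
$t^{-\lfloor a_i+\mu_i\rfloor}s_i$. We define
\[ \epsilon_v={\rm length}(\Lambda_v/\Lambda_v^0). \]

\begin{lem}\label{coef}
{\rm a)} We have
$\delta_v+\epsilon_v=-\ord(\theta_v)-\frac d2\ord(\eta_v)$.

{\rm b)} If $X_v$ is skeletal, then $\epsilon_v=0$.

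{\rm c)} If $X_v$ is geometrically reduced, then
$\delta_v+\epsilon_v\ge\frac d2c_v+\sum\mu_i$, with equality if $X_v$ is
skeletal.
\end{lem}

\begin{pf}
a) By the definitions, $\ord(\eta_v)=-c_v$ and
\[ \ord(\theta_v)=\sum a_i+w_v-\sum\lfloor a_i+\mu_i\rfloor-\epsilon_v. \]

b) Here Lemma \ref{basis} is an equality at each $\xi_Z$. So $\sum y_is_i$ lies
in $\Lambda_v$ exactly when $v(y_i)+a_i+\mu_i\ge0$ for all $i$.

c) The scheme $X_{\co_F}$ is normal and has reduced special fiber, with
components $Z'$ say. By flat base change, the norm defined by the lattice
$\Lambda_v\otimes\co_F$ is $\min_{Z'}(\ord_{\xi_{Z'}}+b_{Z'})$. By Lemma
\ref{decomp}, its value on $s=\sum s_m$ is at least
\[ \min_m\Big(\ord(s_m)+\min_{Z'}\big(b_{Z'}+\tfrac12\dist(x_{Z'},m)^2\big)\Big), \]
with equality in the skeletal case. The set of the $Z'$ is Galois stable, so
the inner minimum is $\mu_i$ when $m$ lies over $m_i$. Taking determinants and
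evaluating on $\theta_v$, we get $0\ge\ord(\theta_v)+\sum\mu_i$, again with
equality in the skeletal case. Now use a).
\end{pf}

\subsection{Proof of Theorem A.}\label{proofA}
Let $k=24$, or $k=8$ under the additional hypothesis. By Corollary
\ref{transfer}, with $m=1$ or $m=3$, the $K$-line
$\det H^0(A,L)^k\otimes\omega_A^{kd/2}$ has a generator $\sigma_k$ of order
zero at every prime divisor $v$. Write
$\sigma_k=u_v\,\theta_v^k\,\eta_v^{kd/2}$ with $u_v\in K_v^\times$. The class
$k\det f_*\cl+\frac{kd}2\lambda$ is represented by the integral divisor
$\sum v(u_v)\,v$. By Lemma \ref{coef} a),
\[ v(u_v)=-k\ord(\theta_v)-\frac{kd}2\ord(\eta_v)=k(\delta_v+\epsilon_v). \]
This proves both formulas. The remaining assertions are parts b) and c) of the
same lemma. \hfill$\Box$

\subsection{N\'eron models.}
Assume that $X$ is a group scheme which over each $\co_{B,v}$ is an open
subgroup of the N\'eron model. Assume also that $[2]^*L\cong L^4$ extends to an
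isomorphism $[2]^*\cl\cong\cl^4$. This is automatic if the fibers are connected
and the trivialization of $L$ at the origin extends along the zero section. Let
$\Phi_v\subset\Sigma_v$ be the set of the points $x_Z$.

\begin{cor}\label{neron}
The coefficient of $v$ in $\partial(\cl)$ is at least
\[ \frac d2\,c_v+\frac12\sum_{i=1}^d\dist(m_i,\Phi_v)^2, \]
with equality if $A$ has semi-abelian reduction at $v$. Hence $\partial(\cl)$
is effective. It is zero if and only if, for every $v$, the reduction is
semi-abelian and all the $m_i$ lie in $\Phi_v$. If $B$ is projective over a
field, this condition is necessary and sufficient for $2\det f_*\cl+d\lambda$
to be torsion.
\end{cor}

\begin{pf}
The points of $A^{\rm an}$ which have a reduction in $X_v$ form a compact set,
stable under $[2]$. On it, the difference $\varphi$ between the metric of $\cl$
and the canonical metric is bounded and satisfies $\varphi\circ[2]=4\varphi$.
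So $\varphi=0$, and all the $b_Z$ vanish. Now apply Lemmas \ref{skeletal} and
\ref{coef} c) and Theorem \ref{A}. For the last assertion, note that a nonzero
effective divisor on a projective variety has positive degree.
\end{pf}

\begin{rem}\label{jump}{\rm
The term $\epsilon_v$ is not determined by the other data. Let $A_0$ be a
complex abelian surface with an even symmetric theta divisor $\Theta$. Let
$(A,L)$ be the quadratic twist of $(A_0,\co(\Theta))$ over $\C((t))$, and $X$
the identity component of its N\'eron model, with $\cl$ rigidified. Then
$\Sigma_v$ is a point, $c_v=1$, $w_v=a_1=b_Z=0$, and the monodromy is $-1$. In
linear coordinates at the origin of $A_0$, the sections of $X$ are the series
$t^{1/2}z_1+t^{3/2}z_3+\cdots$. Evaluating the theta function on them gives
$\epsilon_v=\frac12{\rm mult}_0\Theta$. This is $0$ for a Jacobian, and it is
$1$ for $\Theta=E_1\times0+0\times E_2$ on a product of elliptic curves. Both
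cases occur in the connected moduli space of even theta divisors.}
\end{rem}

\subsection{Torsors - Proof of Theorems B and C.}
Now $K$ has characteristic zero and $g\ge2$. We first define the local terms
for an $A$-torsor $X_K$ with an ample line bundle $L$. Over a finite Galois
extension of $K_v$ we can identify $(X_K,L)$ with a pair. Two identifications
differ by a scalar and a translation by a torsion point. By (\ref{transl}), the
resulting metrics on $L$ differ by a constant. Each of them is Galois
invariant, because a finite group has no nonzero homomorphism to $\R$. We fix
one of them, and give $L^n$ its $n$-th power.

The Galois group still acts on $\Sigma'$ by isometries, which need not fix a
point. Lemmas \ref{decomp}--\ref{wild} and Section \ref{local} apply with the
same proofs, $c_v$ and $\lambda$ being those of $A$. The norm on the line
\[ \tau_n=\det H^0(L^n)\otimes\det H^0(L)^{-n^{g+1}}\otimes
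\omega_A^{-dn^g(n-1)/2} \]
does not depend on the choice of the metric. By Lemma \ref{coef} a), neither
does $\partial(\cl^n)-n^{g+1}\partial(\cl)$.

Let $\ca_D$ be the moduli stack over $\Q$ of abelian varieties with a
polarization of type $D$. Over $\C$ it is the quotient of $\siegel$ by the
group $\Gamma_D$ of automorphisms of a lattice with an alternating form $\psi$
of type $D$. Fix a symplectic basis $e_i,f_i$, with $\psi(e_i,f_i)=d_i$.

\begin{lem}\label{descent}
The lines $\tau_n$ define a line bundle on $\ca_D$.
\end{lem}

\begin{pf}
Torsors with a line bundle inducing a given polarization exist \'etale locally,
and any two are \'etale locally isomorphic. Their automorphism group is the
theta group, so we must show that it acts trivially on $\tau_n$. The scalars
act with weight $n\cdot n^gd-n^{g+1}d=0$. There remains a character of the
finite \'etale group $K(L)$, which we compute on geometric points.

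Lift a point of order $e$ to an element of order $e$ of the theta group. The
cyclic group it generates acts freely on the torsor, so $H^0(L^j)$ is a sum of
$j^gd/e$ regular representations. The element therefore acts on $\tau_n$ by
$(-1)^{(e-1)(n^g-n^{g+1})d/e}=1$.
\end{pf}

\begin{lem}\label{gen}
The group $\Gamma_D$ is generated by the conjugates of the groups
${\rm SL}_2(\Z)$ of the planes $\langle e_i,f_i\rangle$.
\end{lem}

\begin{pf}
Let $\Gamma'$ be the subgroup they generate. We may assume that $d_1=1$. By the
theory of elementary divisors, $\Gamma_D$ is transitive on the couples $(u,u')$
with $\psi(u,u')=1$. So $\Gamma'$ contains the group ${\rm SL}_2(\Z)$ of each
plane $\langle u,u'\rangle$. In particular it moves $u$ to $u'$, and it
contains the transvection $t_u(y)=y+\psi(u,y)u$. By induction on $g$, it is
enough to show that $\Gamma'$ is transitive on these couples.

Given $(u,u')$, we use the first plane to arrange that $\psi(u,e_1)=0$. Adding
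a multiple of $e_1$ to $u'$ gives $u''$ with $\psi(u,u'')=\psi(u'',f_1)=1$.
Hence $u$, $u''$, $f_1$, $e_1$ lie in one orbit, and we may assume that
$u=e_1$. Then $u'=f_1+xe_1+z$ with $z$ orthogonal to $e_1$ and $f_1$. The
element $t_{e_1}^{x-1}t_{e_1+z}$ takes $(e_1,f_1)$ to $(u,u')$.
\end{pf}

If $d_1$ is even, each polarization of type $D$ comes from a unique totally
symmetric $L$. Then $\tau'=\det H^0(L)\otimes\omega_A^{d/2}$ is also a line
bundle on $\ca_D$. We put
\[ r_i=n^{g-1}(1-n^2)\,\frac d{d_i}\quad\mbox{if }\tau=\tau_n,\qquad\quad
r_i=\frac{d_i^2+2}2\cdot\frac d{d_i}\quad\mbox{if }\tau=\tau'. \]

\begin{prop}\label{rational}
Let $\tau$ be $\tau_n$ or $\tau'$, and let $k$ be a divisor of $24$ with
$12\mid kr_i$ for all $i$. Then $\tau^k$ has a trivialization over $\ca_D$
whose order is zero at every point over a discretely valued field.
\end{prop}

\begin{pf}
Let $\cm_0$ be the connected component of $\cm_{g,d}\otimes\Q$ which contains
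the products $(\prod E_i,\boxtimes\,\co(d_i\cdot0))$ of elliptic curves. It is
a finite \'etale cover of $\ca_D$. It has a rational point, so it is
geometrically connected. On $\cm_0$ the bundle $\tau^{24}$ is trivialized by
$\sigma'=\sigma(L^n)\,\sigma(L)^{-n^{g+1}}$, resp.\ by $\sigma'=\sigma(L)$. By
Proposition \ref{normone}, $\sigma'$ has order zero everywhere.

Choose a holomorphic $24$-th root $\rho$ of $\sigma'$ on $\siegel$. It is
invariant under a subgroup of finite index of $\Gamma_D$. By Koecher's
principle $\gamma^*\rho=\chi(\gamma)\rho$, where $\chi$ is a character of
$\Gamma_D$.

We compute $\chi$ at fixed points, by the method of \cite{Mu}; compare
\cite[\S5]{P}. The $i$-th group ${\rm SL}_2(\Z)$ is generated by two elements
$\gamma$ of orders $4$ and $6$. Each of them is an automorphism of the factor
$E_i$ in a product as above, and $\chi(\gamma)$ is its action on the fiber of
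$\tau$. Suppose that $\gamma$ acts on $\omega_{E_i}$ by $\zeta$. The pole
orders in $H^0(E_i,\co(j\cdot0))$ are $0,2,3,\ldots,j$. So $\gamma$ acts on the
determinant of this space by $\zeta^{q(j)}$, where $q(j)=1-j(j+1)/2$. By the
K\"unneth formula it acts on $\tau_n$ by $\zeta$ to the power
\[ n^{g-1}\frac d{d_i}\Big(q(nd_i)-n^2q(d_i)-\frac{d_in(n-1)}2\Big)=r_i. \]
For $\tau'$ we use the rigidified bundle
$\co(d_i\cdot0)\otimes\omega_{E_i}^{d_i}$, and the exponent is
$\frac d{d_i}\big(q(d_i)+d_i^2+\frac{d_i}2\big)=r_i$. Since $\zeta^{12}=1$,
Lemma \ref{gen} gives $\chi^k=1$.

Thus $\rho^k$ trivializes $\tau^k$ on $\ca_D\otimes\C$. It is algebraic, since
on $\cm_0\otimes\C$ it is a section of the finite \'etale cover of $(24/k)$-th
roots of $\sigma'$. The space of sections of $\tau^k$ is then one-dimensional,
so some multiple $\rho'$ of $\rho^k$ is a trivialization over $\Q$. On $\cm_0$
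we have $\rho'^{\,24/k}=y\sigma'$ with $y\in\Q^\times$.

For a prime $p$, evaluate at a product of elliptic curves over $\Q$ with good
reduction at $p$. There the $p$-adic order of $\rho'$ is an integer, so $24/k$
divides $v_p(y)$. After rescaling $\rho'$ we have $y=\pm1$. Then $\rho'$ has
order zero everywhere, because $\cm_0$ maps onto $\ca_D$.
\end{pf}

For $\tau_n$ we can take $k=1$ if $g\ge3$, since $12\mid n^2(n^2-1)$, and $k=2$
if $g=2$. For $\tau'$ and $g\ge3$ we have $4\mid d/d_i$. Moreover $3\mid r_i$
unless $3\mid d_i$ and $3\nmid d/d_i$, which is the exceptional case of Theorem
\ref{B}. We evaluate the trivialization of Proposition \ref{rational} at the
$K$-point of $\ca_D$ given by the generic fiber, and compute its divisor by
Lemma \ref{coef} a), exactly as in Section \ref{proofA}. The divisor is
$k\,\partial(\cl)$ for $\tau'$, and
$k\big(\partial(\cl^n)-n^{g+1}\partial(\cl)\big)$ for $\tau_n$. This proves
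Theorems \ref{B} and \ref{C}. \hfill$\Box$

\subsection{The compactified Jacobian fibration.}
We end with an illustration. Let $B$ be the moduli space of complex stable
curves of genus $g\ge3$ without automorphisms, and $\delta_{\rm irr}$ the
boundary divisor of irreducible nodal curves. Let $f:X\to B$ be the
compactified Jacobian of degree $g-1$. By \cite{Al}, it is flat and projective
with reduced Cohen--Macaulay fibers, and the generalized Jacobian acts on it.
Its theta divisor $\Theta$ is Cartier and relatively ample, and it contains no
orbit.

\begin{cor}
For all $n\ge1$,
\[ \det f_*\co(n\Theta)=\frac12n^g(n-1)\,\lambda
-\frac1{12}n^{g-1}(n^2-1)\,\delta_{\rm irr}. \]
\end{cor}

\begin{pf}
We have $\det f_*\co(\Theta)=0$, since $\Theta$ contains no component of a
fiber. By Lemmas \ref{skeletal} and \ref{coef} c), each local term is
$\sum\mu_i$. Over the generic point of a prime divisor the fiber has one
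component $Z$, and $b_Z$ cancels in Theorem \ref{C}. So only
$\delta_{\rm irr}$ contributes. There $\Sigma'=\R/\Z$, and $P$ is a single
point $m$.

We claim that $\dist(x_Z,m)=1/2$. Otherwise only one Fourier term of the theta
function has least order at $\xi_Z$, and $\Theta$ is $\mathbb G_m$-invariant on
the open orbit. It then misses the closure of a general $\mathbb G_m$-orbit,
which contradicts ampleness.

For $n\Theta$ the scalar product is multiplied by $n$. The points are
$m+j/n$, each with multiplicity $n^{g-1}$. The coefficient of
$\delta_{\rm irr}$ in Theorem \ref{C} is therefore
\[ \frac{n^g}2\sum_{j=1}^n\Big(\frac jn-\frac12\Big)^2-\frac{n^{g+1}}8
=-\frac{n^{g-1}(n^2-1)}{12}, \]
as required.
\end{pf}

\end{document}
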